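\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\kc}{\kappa_{\mathrm{cut}}}

\begin{document}
\title{The weak Bakry--\'Emery exponent of Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak Bakry--\'Emery estimate asks that a heat semigroup map bounded
functions to $\kappa$-H\"older functions, with a scale-invariant bound.
Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev conjectured
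that on Sierpi\'nski carpets the classical exponent $d_W-d_H$ can be improved.
They proposed $d_W-d_H+d_{tH}-1$ as the optimal value, where $d_{tH}$ is the
topological Hausdorff dimension. We prove the first statement for every
generalized Sierpi\'nski carpet, and more generally for annularly connected
spaces with sub-Gaussian heat kernel estimates. We disprove the second: on the
standard carpet the optimal exponent is strictly smaller than the proposed
value. The main step is a weak-monotonicity property for harmonic conjugates on
pre-carpets, which forces the current through a Cantor cut to concentrate at an
exponential rate.
\end{abstract}

\subjclass[2020]{28A80, 31E05, 35K08, 60J60}
\keywords{Heat kernel, weak Bakry--\'Emery estimate, weak monotonicity,
Sierpi\'nski carpet, harmonic conjugate.}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

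On a complete Riemannian manifold with non-negative Ricci curvature, the heat
semigroup satisfies $\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$.
Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev \cite{ABCRST}
introduced a substitute for this bound on spaces with sub-Gaussian heat kernel
estimates. Write $\alpha=d_H$ for the Hausdorff dimension and $\beta=d_W$ for
the walk dimension. Their \emph{weak Bakry--\'Emery estimate} is
\begin{equation}\label{wBE}
|P_tf(x)-P_tf(y)|\le C\Big(\frac{d(x,y)}{t^{1/\beta}}\Big)^{\kappa}\|f\|_\infty .
\end{equation}
They showed that \eqref{wBE} makes the heat kernel-based $1$-energy
\begin{equation}\label{Psi}
\Psi_u^\sigma(t)=t^{-\sigma/\beta}\iint|u(x)-u(y)|\,p_t(x,y)\,d\mu(x)\,d\mu(y)
\end{equation}
weakly monotone at $\sigma=\beta-\kappa$: its supremum over $t$ is controlled by
its lower limit as $t\to0$. Their theory of BV functions rests on this fact, and
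so depends on the best exponent $\kappa^*$ in \eqref{wBE}.

On nested fractals $\kappa^*=\beta-\alpha$ \cite{ABCRST}. On Sierpi\'nski
carpets, the theory of Barlow and Bass \cite{BB89,BB92,BB99} gives \eqref{wBE}
for some $\kappa>0$, and for $\kappa=\beta-\alpha$ when $\beta>\alpha$; see also
\cite{GY} for equivalent forms of the latter estimate. An upper bound comes from
cuts. The middle line of the standard carpet meets only $2^n$ cells of side
$3^{-n}$, so one of them carries at least a fraction $2^{-n}$ of any current
across that line. This leads to
\[
\kappa^*\le\kc:=\beta-\alpha+d_{tH}-1=\beta-\frac{\log4}{\log3},
\]
where $d_{tH}=1+\log2/\log3$ is the topological Hausdorff dimension of
\cite{BBE}. Numerically $\beta\approx2.097$, so the two bounds are about $0.204$
and $0.835$. The following statements were put forward in
\cite[Section 5]{ABCRST}; see also \cite{BL}.
\begin{enumerate}[label=(C\arabic*)]
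\item On generalized Sierpi\'nski carpets, \eqref{wBE} holds for some
$\kappa>\max\{\beta-\alpha,0\}$.
\item The optimal exponent is $\beta-\alpha+d_{tH}-1$. In particular
$\kappa^*=\kc$ on the standard carpet.
\end{enumerate}
Much has since been learned about $p$-energies on carpets
\cite{MS,PI,Yang,Conj}, and prescribed H\"older regularity for one-dimensional
Dirichlet forms is studied in \cite{AA}. To our knowledge, neither bound on
$\kappa^*$ for the standard carpet has been improved.

We prove (C1) and disprove (C2). One step resembles an argument in the work of Gao, Yu
and Zhang \cite{GYZ} on weak-monotonicity properties of $p$-energies. To compare
an energy at different scales, they split it into a near part and a tail. The
tail is a small multiple of the same energy at a comparable scale, and it is
absorbed \cite[Sections 3.2 and 4.3]{GYZ}. We make a similar split for the maximum
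of a harmonic conjugate over thin rectangles along the boundary of the carpet.
The near part contracts strictly faster than (C2) allows, and the tail is small
enough not to affect the rate.

Several other ingredients are classical in origin. The reflection arguments are
versions, for conjugate functions, of those in \cite{BB89}. The logarithmic
energy estimate and the decay of oscillations on annuli go back to Moser
\cite{Mos}. Combining an energy bound with level curves is a standard way to
prove Harnack inequalities in the plane. The passage from a deficit in one
subcell to exponential concentration follows the dimension-drop arguments for
harmonic measure in \cite{Car,Bou,Bat}.

\subsection{Preliminaries}

\subsubsection{Basic definitions}\label{secBasic}

Let $(M,d)$ be a connected unbounded metric space whose closed balls are
compact. Let $\mu$ be a Radon measure with $\mu(B(x,r))\asymp r^\alpha$ for all
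$x\in M$ and $r>0$. Let $(\cE,\cF)$ be a strongly local regular Dirichlet form
on $L^2(M,\mu)$, with semigroup $\{P_t\}$ and a continuous heat kernel
satisfying
\begin{equation}\label{HK}
c_1t^{-\alpha/\beta}e^{-c_2\xi}\le p_t(x,y)\le c_3t^{-\alpha/\beta}e^{-c_4\xi},
\qquad \xi=\Big(\frac{d(x,y)}{t^{1/\beta}}\Big)^{\frac{\beta}{\beta-1}},
\end{equation}
for all $x,y\in M$ and $t>0$. We use four known consequences.
\begin{enumerate}[label=(F\arabic*)]
\item There are $C,A_0>1$ such that $\sup_{B(x,r)}h\le C\inf_{B(x,r)}h$ whenever
$h$ is non-negative and harmonic in $B(x,A_0r)$ \cite{BGK}.
\item For some $\kappa_0>0$,
$|p_t(x,z)-p_t(y,z)|\le Ct^{-\alpha/\beta}(d(x,y)/t^{1/\beta})^{\kappa_0}$
\cite{BGK}.
\item $|\partial_tp_t(x,y)|\le Ct^{-1-\alpha/\beta}e^{-c\xi}$ \cite{Dav}.
\item If $\beta>\alpha$, every $v\in\cF$ has a continuous version, and
$|v(x)-v(y)|^2\le Cd(x,y)^{\beta-\alpha}\cE(v,v)$ \cite{GHL}.
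\end{enumerate}
Brownian motion on an unbounded generalized Sierpi\'nski carpet satisfies these
assumptions for the Euclidean metric \cite{BB99}. We use the definition of such
carpets in \cite{BBKT}, where this process is shown to be unique up to a linear
change of time.

\subsubsection{The standard carpet and its pre-carpets}

Let $F_0=[0,1]^2$. To obtain $F_{m+1}$, remove the open middle ninth from each
of the $8^m$ squares of side $3^{-m}$ that make up $F_m$. Put
\[
K=\bigcap_{m\ge0}F_m,\qquad K_\infty=\bigcup_{l\ge0}3^lK,\qquad
F_m^\infty=\bigcup_{l\ge0}3^lF_{m+l}.
\]
Harmonic functions on $F_m$ are understood with the Neumann condition on
$\partial F_m$, except where values are prescribed. Define $R_m$ by
\[
R_m^{-1}=\min\Big\{\int_{F_m}|\nabla v|^2:\ v=0\text{ on }\{x_1=0\},\
v=1\text{ on }\{x_1=1\}\Big\}.
\]
We need the following results of Barlow and Bass, with constants independent of
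$m$.
\begin{enumerate}[label=(P\arabic*)]
\item There is $\rho>1$ such that $R_m\asymp\rho^m$, and $3^\beta=8\rho$
\cite{BB90,BB92}. Thus $3^{\beta-\alpha}=\rho$ and $3^{\kc}=2\rho$.
\item There are $C,A_0>1$ and $\gamma_0>0$ with the following property
\cite{BB89,BB99}. If $v$ is harmonic in $F_m\cap B(z,A_0r)$, then
$|v(x)-v(y)|\le C(|x-y|/r)^{\gamma_0}\sup|v|$ for $x,y\in F_m\cap B(z,r)$. If
also $v\ge0$, then $v(x)\le Cv(y)$ for such $x,y$.
\item Let $W^m$ be reflecting Brownian motion on $F_m^\infty$. There are
constants $a_m>0$ and a subsequence along which, for every starting point
$z\in K_\infty$, the processes $(W^m_{a_mt})_{t\ge0}$ converge weakly to
Brownian motion $X$ on $K_\infty$ \cite[Section 6]{BB99}. Moreover,
\begin{equation}\label{exit}
\mathbb P^z\Big(\sup_{s\le t}|X_s-z|\ge r\Big)\le
C\exp\big(-c(r^\beta/t)^{1/(\beta-1)}\big).
\end{equation}
\end{enumerate}

\subsection{The weak Bakry--\'Emery property and main results}

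\begin{definition}
Property $(wBE)_\kappa$ holds if there is $C>0$ such that \eqref{wBE} is valid
for all $f\in L^\infty(M,\mu)$, $x,y\in M$ and $t>0$. We write $\kappa^*$ for
the supremum of such $\kappa$.
\end{definition}

\begin{definition}
The space $M$ is \emph{annularly connected}, or has property $(AC)$, if there is
$A\ge2$ such that, for all $x\in M$ and $r>0$, any two points of
$B(x,2r)\setminus B(x,r)$ are joined by a path in $B(x,Ar)\setminus B(x,r/A)$.
\end{definition}

The first theorem proves (C1).

\begin{theorem}\label{thmA}
Under the assumptions of Section \ref{secBasic}, property $(AC)$ implies
$(wBE)_\kappa$ for some $\kappa>\max\{\beta-\alpha,0\}$. This conclusion holds
on every unbounded generalized Sierpi\'nski carpet, in every dimension.
\end{theorem}

Nested fractals show that $(AC)$ cannot be omitted. The second theorem disproves
(C2).

\begin{theorem}\label{thmB}
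There is $\kappa_1<\kc$ such that $(wBE)_\kappa$ fails on $K_\infty$ for every
$\kappa>\kappa_1$.
\end{theorem}

\begin{corollary}
On the standard Sierpi\'nski carpet,
\[
\frac{\log\rho}{\log3}<\kappa^*<\frac{\log(2\rho)}{\log3}.
\]
\end{corollary}

\begin{remark}
Let $E=K\cap[0,\frac12)^2$, a set bounded by two Cantor cuts. At least $2^n$
cells of side $3^{-n}$ are bisected by these cuts, so the lower bound in
\eqref{HK} gives $\Psi^\sigma_{1_E}(3^{-n\beta})\ge c\,3^{n\sigma}4^{-n}$. By
Theorem \ref{thmB}, this is unbounded when $\sigma=\beta-\kappa$ and
$(wBE)_\kappa$ holds. Hence no valid weak Bakry--\'Emery estimate yields a BV
class on the carpet that contains $1_E$.
\end{remark}

\begin{remark}
We do not determine $\kappa^*$, and the gaps produced by the proofs are very
small. The proof of Theorem \ref{thmB} uses planarity. It says nothing about the
analogous upper bound for the Menger sponge.
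\end{remark}

\subsection{Structure of the paper}

Section \ref{sec2} proves Theorem \ref{thmA} by estimating dipole potentials.
Section \ref{sec3} establishes weak monotonicity for conjugate functions on
pre-carpets (Theorem \ref{thmWM}). Section \ref{sec4} applies it to the current
through the middle line and proves Theorem \ref{thmB}. The last two sections are
independent of Section \ref{sec2}.

\smallskip
\textb{Notation}: Constants $C,c>0$ may change from line to line and never
depend on the level $m$ of a pre-carpet. We write $v_+=\max\{v,0\}$, and
$a\asymp b$ for $C^{-1}b\le a\le Cb$.

\section{Consequence of $(AC)$: an improved H\"older exponent}\label{sec2}

In this section we show that annular connectivity makes the potential of a
dipole decay, and then transfer the decay to the heat kernel.

\subsection{Decay of dipole potentials}

Assume that $\gamma:=\beta-\alpha>0$. Fix distinct $x,y\in M$, put $r=d(x,y)$,
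and let $R>4r$. By (F4), the space $\cF_R$ of functions in $\cF$ that vanish
outside $B(x,R)$ is a Hilbert space with inner product $\cE$, and
$v\mapsto v(x)-v(y)$ has norm at most $Cr^{\gamma/2}$ on it. So there is
$g_R\in\cF_R$ with
\begin{equation}\label{dipole}
\cE(g_R,v)=v(x)-v(y)\quad(v\in\cF_R),\qquad \cE(g_R,g_R)\le Cr^\gamma .
\end{equation}
In particular, $g_R$ is harmonic in $B(x,R)\setminus\{x,y\}$.

\begin{proposition}\label{propDip}
Suppose that $(AC)$ holds. There are $C>0$ and $\epsilon\in(0,\alpha)$,
independent of $x,y,R$, such that
\[
|g_R(z)|\le G(z):=Cr^\gamma\Big(1+\frac{d(x,z)}{r}\Big)^{-\epsilon}
\qquad(z\in M).
\]
\end{proposition}

\begin{proof}
Write $g=g_R$. For $2r\le s<R$, let $\Sigma_s=\{z:d(x,z)=s\}$, a non-empty
compact set. We first show that
\begin{equation}\label{sphere}
\min_{\Sigma_s}g\le g(z)\le\max_{\Sigma_s}g\qquad\text{for all }z\notin B(x,s).
\end{equation}
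Consider either of the truncations
\[
\phi=(g-c)_+\ \text{ with }c>\max_{\Sigma_s}g_+,\qquad
\phi=\min\{g_+,c\}\ \text{ with }0<c<\min_{\Sigma_s}g .
\]
In both cases $\phi$ is constant near $\Sigma_s$. Let $v$ equal this constant on
$B(x,s)$ and equal $\phi$ elsewhere. Regularity of the form gives $v\in\cF_R$.
Strong locality and \eqref{dipole} give $\cE(v,v)=\cE(g,v)=v(x)-v(y)=0$, so
$v=0$. In the first case this says that $g\le c$ outside $B(x,s)$. In the second
case it is absurd, so $\min_{\Sigma_s}g\le0$. The same reasoning applies to
$-g$, and \eqref{sphere} follows.

Put $\omega(s)=\osc_{M\setminus B(x,s)}g$. By \eqref{sphere},
$\omega(s)=\osc_{\Sigma_s}g$. Since $g$ vanishes outside $B(x,R)$, we have
$|g|\le\omega(s)$ outside $B(x,s)$. By (F4) and \eqref{dipole}, the oscillation
of $g$ on $B(x,3r)$ is at most $Cr^\gamma$. Hence $\omega(2r)\le Cr^\gamma$, and
$|g|\le Cr^\gamma$ on $M$.

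Now let $2r\le s\le R/(4A^2)$. The function $h=g-\inf_{M\setminus B(x,s)}g$ is
harmonic in $\{s<d(x,\cdot)<R\}$, and $0\le h\le\omega(s)$ there. By $(AC)$, any
two points of $\Sigma_{2As}$ are joined by a path in
$B(x,2A^2s)\setminus B(x,2s)$. This annulus is covered by a bounded number of
balls of radius $s/(2A_0)$ centered in it. Chaining (F1) gives
$\max_{\Sigma_{2As}}h\le C_0\min_{\Sigma_{2As}}h$, so that
\[
\omega(2As)\le(1-C_0^{-1})\,\omega(s).
\]
Iteration and the monotonicity of $\omega$ yield
$\omega(s)\le Cr^\gamma(r/s)^\epsilon$ for $2r\le s<R$. We may decrease
$\epsilon$ so that $\epsilon<\alpha$.
\end{proof}

\subsection{H\"older estimates for the heat semigroup}

\begin{proposition}\label{propAC}
Every unbounded generalized Sierpi\'nski carpet in $\mathbb R^D$, $D\ge2$, has
property $(AC)$.
\end{proposition}

\begin{proof}
Let $y,z\in B(x,2r)\setminus B(x,r)$. Consider cells of side $s\asymp r$ with
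$\sqrt D\,s\le r/2$. By the connectedness and non-diagonality axioms, there is a
chain of such cells inside $B(x,Cr)$, starting with one that contains $y$ and
ending with one that contains $z$, in which consecutive cells share a face. The
edges of these cubes lie in the carpet, by the symmetry and border axioms. They
form a $2$-connected graph, because the edge graph of a cube is $2$-connected
and consecutive cubes share at least two vertices.

Every edge that meets $B(x,s/4)$ contains the point $q$ of $s\mathbb Z^D$
nearest to $x$. The part of the carpet in each cell is path-connected, and the
first and last cells avoid $B(x,r/2)$. Join $y$ and $z$ within their cells to
vertices other than $q$, and join those vertices in the graph with $q$ deleted.
The resulting path lies in $B(x,Cr)\setminus B(x,s/4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $T=t^{1/\beta}$ and $r=d(x,y)$. We may assume that $0<r\le T$. We claim that
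for some $\kappa_0>\max\{\beta-\alpha,0\}$,
\begin{equation}\label{ptH}
|p_t(x,z)-p_t(y,z)|\le CT^{-\alpha}(r/T)^{\kappa_0}\qquad(z\in M).
\end{equation}
If $\beta\le\alpha$, this is (F2). Suppose that $\gamma=\beta-\alpha>0$, and let
$v=p_t(\cdot,z)$. Choose compactly supported $v_n\to v$ in $\cF$, and radii
$R(n)>4r$ with $v_n\in\cF_{R(n)}$. By (F4) and both parts of \eqref{dipole},
\[
v(x)-v(y)=\lim_{n\to\infty}\cE(g_{R(n)},v)
=-\lim_{n\to\infty}\int_Mg_{R(n)}\,\partial_tp_t(\cdot,z)\,d\mu .
\]
We split the integral at $B(x,T)$. Proposition \ref{propDip} and (F3) give
\[
|v(x)-v(y)|\le CT^{-\alpha-\beta}\int_{B(x,T)}G\,d\mu
+CT^{-\beta}\sup_{M\setminus B(x,T)}G
\le Cr^{\gamma+\epsilon}T^{-\beta-\epsilon}.
\]
This is \eqref{ptH} with $\kappa_0=\gamma+\epsilon$.

Since $r\le T$, the upper bound in \eqref{HK} also bounds the left side of
\eqref{ptH} by $CT^{-\alpha}\exp(-c(d(x,z)/T)^{\beta/(\beta-1)})$. For
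$0<\kappa<\kappa_0$, take the geometric mean of the two bounds with weights
$\kappa/\kappa_0$ and $1-\kappa/\kappa_0$, and integrate in $z$. We obtain
\[
\|p_t(x,\cdot)-p_t(y,\cdot)\|_1\le C_\kappa(r/T)^\kappa,
\]
which is $(wBE)_\kappa$. The statement on carpets follows from Proposition
\ref{propAC}.
\end{proof}

\section{Weak monotonicity for conjugate functions on pre-carpets}\label{sec3}

In this section and the next we work with a pre-carpet $F_m$. A \emph{hole} is
one of the open squares removed in forming $F_m$. A \emph{cell of level
$n\le m$} is one of the $8^n$ closed solid squares that make up $F_n$, and its
\emph{depth} is $m-n$. A cell of depth $k$, together with its holes, is a scaled
copy of the unit square with the holes of $F_k$. Such scalings preserve
Dirichlet integrals. If a cell $Q$ has positive depth, $H_Q$ denotes its central
hole.

\subsection{Conjugate harmonic functions}

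The conjugate of a Neumann harmonic function is constant along each hole. This
motivates the following definition.

\begin{definition}
For a bounded open set $\Omega$, let $\cD(\Omega)$ consist of the functions
$\phi\in H^1(\Omega)$ with $\nabla\phi=0$ almost everywhere on the holes. Let
$\cD_0(\Omega)=\cD(\Omega)\cap H^1_0(\Omega)$. We call $\phi\in\cD(\Omega)$
\emph{$*$-superharmonic} if $\int_\Omega\nabla\phi\cdot\nabla\eta\ge0$ for all
non-negative $\eta\in\cD_0(\Omega)$, and \emph{$*$-harmonic} if both $\phi$ and
$-\phi$ are $*$-superharmonic. For a closed rectangle, these terms refer to its
interior.
\end{definition}

We write $\phi(H)$ for the value of $\phi$ on a hole $H\subset\Omega$. A
$*$-harmonic function is harmonic off the closed holes and constant on each
hole. It is therefore continuous in $\Omega$, by boundary regularity for the
Dirichlet problem in polygons.

Testing with $(\phi-c)_+$ gives the \emph{maximum principle}: if $\phi$ is
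$*$-harmonic in $\Omega$ and $\phi\le c$ on $\partial\Omega$, then $\phi\le c$
in $\Omega$. The boundary inequality may be read in the sense of traces if
$\Omega$ is Lipschitz, or pointwise if $\phi\in C(\overline\Omega)$.

Consider the unit square with the holes of $F_k$. Let $b_k$ minimize the
Dirichlet integral among functions in $\cD$ that equal $0$ on the bottom side
and $1$ on the top side. Put $S_k=\int|\nabla b_k|^2>0$.

\begin{proposition}\label{propb}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $0\le b_k\le1$, $b_k(1-x_1,x_2)=b_k(x_1,x_2)$ and
$b_k(x_1,1-x_2)=1-b_k(x_1,x_2)$. Moreover, $b_k\le\frac12$ on
$\{x_2\le\frac12\}$.
\item On a horizontal row of cells of depth $k$, the copies of $b_k$ fit
together to form a $*$-harmonic function.
\item Let $P$ be the union of two cells of depth $k$ with a common side. If
$\phi\in\cD(P)$ equals $0$ on one short side of $P$ and a constant $a$ on the
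other, then $\int_P|\nabla\phi|^2\ge a^2S_k/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The bounds and symmetries follow from truncation and uniqueness of the
minimizer. In particular $b_k=\frac12$ on $\{x_2=\frac12\}$. Replacing $b_k$ by
$\min\{b_k,\frac12\}$ on the lower half does not increase the energy, which
gives the last assertion.

(ii) The traces on common sides agree by (i). On each cell, the Euler--Lagrange
equation holds for all test functions in $\cD$ that vanish on the horizontal
sides. Sum these equations over the cells.

(iii) Let $\tau$ be the reflection in the common side. The function
$\frac12(\phi+a-\phi\circ\tau)$ has no more energy than $\phi$. It has the same
values on the short sides and equals $a/2$ on the common side. Its energy is
therefore at least $2(a/2)^2S_k$.
\end{proof}

The next lemma serves as a Harnack inequality.

\begin{lemma}\label{lemPath}
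Let $Q,Q'$ be cells of the same positive depth with a common side. Let $P$ be
the closed rectangle formed by the two subcells lying between $H_Q$ and
$H_{Q'}$. Suppose that $v\ge0$ is continuous and $*$-superharmonic in the
interior of $Q\cup Q'$. If $0<a<e^{-12}v(H_Q)$, then some path in $P$ joins
$\partial H_Q$ to $\partial H_{Q'}$ and satisfies $v>a$ throughout. In
particular,
\[
v(H_{Q'})\ge e^{-12}v(H_Q).
\]
\end{lemma}

\begin{proof}
Let $k+1$ be the depth of $Q$. View $Q\cup Q'$ as a $6\times3$ array of squares.
The central $4\times1$ block is $P^+=\overline{H_Q}\cup P\cup\overline{H_{Q'}}$,
and it is surrounded by $14$ cells of depth $k$. Put $\eta=1$ on $P^+$. On each
of the ten cells that share a side with $P^+$, let $\eta$ be the rotated copy of
$b_k$ that equals $1$ on that side. On each of the four corner cells, let $\eta$
be the minimum of the two copies of $b_k$ that vanish on its two outer sides.
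The traces match by Proposition \ref{propb}(i). Thus $\eta\in\cD_0(Q\cup Q')$
and $\int|\nabla\eta|^2\le18S_k$.

Testing $v$ with $\eta^2/(v+\varepsilon)$ and using the Cauchy--Schwarz
inequality gives
$\int\eta^2|\nabla\log(v+\varepsilon)|^2\le4\int|\nabla\eta|^2$. Letting
$\varepsilon\downarrow0$, we find
\begin{equation}\label{logest}
\int_{P\cap\{v>a\}}|\nabla\log v|^2\le72S_k .
\end{equation}

Let $V$ be the component of $P\cap\{v>a\}$ that contains the side
$P\cap\partial H_Q$. It is relatively open in $P$, hence path-connected. Suppose
that it misses $\partial H_{Q'}$. Then $\phi=1_V\log(v/a)$ belongs to $\cD(P)$,
vanishes on one short side, and equals a constant greater than $12$ on the other.
Proposition \ref{propb}(iii) gives $\int_P|\nabla\phi|^2>72S_k$, contrary to
\eqref{logest}.
\end{proof}

\subsection{A strict gain across two scales}

Two applications of Proposition \ref{propb}(i) bound $b_m$ by $\frac14$ at
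height $\frac19$. The central hole does not span the whole width of the square,
and this produces a uniform improvement.

\begin{lemma}\label{lemGain}
There is an absolute constant $\theta\in(0,\frac14)$ such that $b_m\le\theta$ on
$\{x_2\le\frac19\}$ for every $m\ge3$.
\end{lemma}

\begin{proof}
Identify the vertical sides of the unit square. The notions above and the
maximum principle apply on the resulting cylinder. Put $b=b_m$. Let $\tilde b$
consist of the copies of $b_{m-1}$ on the three bottom cells, extended by $1$ on
$\{x_2\ge\frac13\}$. Both functions are continuous. By Proposition
\ref{propb}(ii), $b$ is $*$-harmonic, and so is $\tilde b$ on
$\{0<x_2<\frac13\}$.

The function $\tilde b$ is $*$-superharmonic on the whole cylinder. Indeed, if
$0\le\eta\in\cD_0$ and $s>0$, then $\min\{\tilde b+s\eta,1\}$ is a competitor
for $\tilde b$ on each bottom cell. Hence the energy of $\tilde b+s\eta$ is at
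least that of $\tilde b$, and we let $s\downarrow0$.

Since $b\le\frac12$ on the lower half, the maximum principle gives
$b\le\frac12\tilde b$ on $\{x_2\le\frac13\}$. Therefore
\[
v_1=\tfrac12-b\qquad\text{and}\qquad v_2=\tfrac12\tilde b-b
\]
are non-negative and $*$-superharmonic on $\{0<x_2<\frac12\}$. They agree where
$x_2\ge\frac13$.

Consider the level-$2$ cells $U_i=[0,\frac19]\times[\frac i9,\frac{i+1}9]$ for
$i=1,2,3$. The hole $H_{U_1}$ meets the line $\{x_2=\frac16\}$, on which
$\tilde b=\frac12$. Hence $v_1(H_{U_1})\ge\frac14$. Two applications of Lemma
\ref{lemPath} give
\[
v_2(H_{U_3})=v_1(H_{U_3})\ge\tfrac14e^{-24}.
\]
Now apply Lemma \ref{lemPath} to $v_2$, first from $U_3$ to $U_2$, and then
around the nine level-$2$ cells of the row $\{\frac29\le x_2\le\frac13\}$. Join
the paths in this row through the central holes of its cells. We obtain a closed
path $\Gamma\subset\{\frac7{27}\le x_2\le\frac8{27}\}$ that winds once around
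the cylinder, and on which $v_2\ge\delta$ for an absolute constant
$\delta\in(0,\frac12)$.

Let $\Omega$ be the component of $\{0<x_2<\frac13\}\setminus\Gamma$ that
contains $\{0<x_2<\frac7{27}\}$. Its boundary lies in $\Gamma\cup\{x_2=0\}$. The
function $v_2-\delta\tilde b$ is $*$-harmonic in $\Omega$ and non-negative on
$\partial\Omega$. Thus $b\le(\frac12-\delta)\tilde b$ in $\Omega$. Since
$\tilde b\le\frac12$ on $\{x_2\le\frac16\}$, we may take
$\theta=\frac14-\frac\delta2$.
\end{proof}

\subsection{Tail estimate and weak monotonicity}

To use Lemma \ref{lemGain} on a row of finite length, we must control the
influence of the two ends of the row.

\begin{lemma}\label{lemTail}
Let $\phi$ be $*$-harmonic on a horizontal row of cells of equal level. Suppose
that $\phi\le0$ on the top and bottom sides of the row, and that $\phi\le a$ on
the row, where $a\ge0$. Then $\phi\le2^{-l}a$ on what remains after deleting $l$
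cells from each end.
\end{lemma}

\begin{proof}
By induction it suffices to treat $l=1$. Let $Q$ be an end cell, and let $\tau$
be the reflection in its diagonal of slope $1$. This reflection preserves the
holes of $Q$ and exchanges horizontal and vertical sides. So
$\phi+\phi\circ\tau$ is $*$-harmonic in $Q$ and at most $a$ on $\partial Q$,
hence at most $a$ in $Q$. It follows that $\phi\le a/2$ on the diagonal. Now
apply the maximum principle in the parallelogram between the diagonals of the
two end cells.
\end{proof}

For $0\le2j\le m$, define
\[
\Omega_j=\Big[\frac12-\frac{3^{-j}}2,\ \frac12+\frac{3^{-j}}2\Big]\times[0,9^{-j}],
\qquad M_j(\psi)=\esssup_{\Omega_j}\psi_+ .
\]
Thus $\Omega_0$ is the unit square, and $\Omega_j$ is a row of $3^j$ cells of
level $2j$.

\begin{theorem}[Weak monotonicity]\label{thmWM}
Let $\theta<\frac14$ be as in Lemma \ref{lemGain}. There is an absolute constant
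$C$ with the following property. If $\psi$ is $*$-harmonic and bounded above in
the unit square, and vanishes on its bottom side, then
\[
\theta^{-j}M_j(\psi)\le C\,\theta^{-i}M_i(\psi)
\qquad\text{whenever }0\le i\le j\text{ and }2j+1\le m .
\]
\end{theorem}

\begin{proof}
Write $M_j=M_j(\psi)$. Let $j\ge1$ and $m-2j\ge3$. Let $b^{(j)}$ consist of the
copies of $b_{m-2j}$ on the cells of $\Omega_j$, and decompose
\[
\psi=M_jb^{(j)}+\phi\qquad\text{on }\Omega_j .
\]
By Lemma \ref{lemGain}, the near part $M_jb^{(j)}$ is at most $\theta M_j$ on
$\Omega_{j+1}$. The tail $\phi$ is $*$-harmonic, at most $M_j$, and non-positive
on the top and bottom sides of $\Omega_j$. Lemma \ref{lemTail} with $l=3^{j-1}$
gives $\phi\le2^{-3^{j-1}}M_j$ on the middle third of $\Omega_j$, which contains
$\Omega_{j+1}$. Hence
\[
\theta^{-j-1}M_{j+1}\le\big(1+\theta^{-1}2^{-3^{j-1}}\big)\,\theta^{-j}M_j .
\]
Also $M_1\le M_0$. The theorem follows with
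$C=\theta^{-1}\prod_{j\ge1}(1+\theta^{-1}2^{-3^{j-1}})<\infty$.
\end{proof}

\section{Consequence of weak monotonicity: concentration of the current}\label{sec4}

In this section we show that the current across the middle line is far from
uniformly distributed, and deduce Theorem \ref{thmB}.

\subsection{The current through the middle line}

Let $u=u_m$ minimize $\int_{F_m}|\nabla u|^2$ subject to $u=1$ on $\{x_1=0\}$
and $u=-1$ on $\{x_1=1\}$. By uniqueness, $u$ is odd under $x_1\mapsto1-x_1$ and
even under $x_2\mapsto1-x_2$. Moreover, $0<u\le1$ on $F_m\cap\{x_1<\frac12\}$.

We shall use the identity
\begin{equation}\label{Jac}
\int_Q(\partial_1v\,\partial_2\zeta-\partial_2v\,\partial_1\zeta)=0 .
\end{equation}
It holds on any square $Q$, if $v\in H^1(Q)$ is constant on each vertical side
and $\zeta\in H^1(Q)$ vanishes on both horizontal sides. For smooth functions it
is Stokes' formula, and the general case follows by approximation.

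Extend the vector field $-\nabla u$ by zero to the strip $(0,1)\times\mathbb R$.
The Euler--Lagrange equation says that the extension is divergence-free. Hence
there is $\psi\in\cD((0,1)^2)$, constant on each horizontal side of the unit
square, such that
\begin{equation}\label{CR}
\partial_2\psi=-\partial_1u,\qquad\partial_1\psi=\partial_2u\qquad\text{on }F_m .
\end{equation}
The function $\psi$ is $*$-harmonic. To see this, extend $u$ into the holes as
an $H^1$ function and apply \eqref{Jac} with $v=u$ and $\zeta\in\cD_0$. The
integrand vanishes on the holes and equals $-\nabla\psi\cdot\nabla\zeta$ on
$F_m$.

The cells that meet the middle line $\{x_1=\frac12\}$ are indexed by words $w$
over $\{0,1\}$ of length $|w|\le m$. We set $Q_\emptyset=[0,1]^2$, and let
$Q_{w0}$ and $Q_{w1}$ be the bottom middle and top middle subcells of $Q_w$.
Each horizontal side of $Q_w$ lies on the boundary of a hole or on a horizontal
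side of the unit square. So $\psi$ takes constant values $\psi^-_w$ and
$\psi^+_w$ on the bottom and top sides of $Q_w$. The \emph{current} through
$Q_w$ is
\begin{equation}\label{Idef}
I(w):=\psi^+_w-\psi^-_w
=\int_{Q_w\cap F_m\cap\{x_1=1/2\}}(-\partial_1u)\,dx_2\ \ge0 .
\end{equation}
For $|w|<m$ we have
\begin{equation}\label{Iadd}
I(w)=I(w0)+I(w1),\qquad I(\emptyset)=\frac2{R_m},\qquad I(0)=\frac1{R_m}.
\end{equation}
Finally, let $a(w)>0$ be the minimum of $u$ on the left side of $Q_w$.

\begin{proposition}\label{propComp}
There are $C>0$ and an integer $k\ge1$, independent of $m$ and $w$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I(w)\le C\,a(w)/R_{m-|w|}$;
\item if $|w|+k\le m$, then $\psi-\psi^-_w\le I(w)$ on $Q_{w0^k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n=|w|$. If $n\ge1$, the left side of $Q_w$ is a segment in $F_m$ of length
$3^{-n}$, at distance at least $3^{-n}/2$ from the lines $\{x_1=0\}$ and
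$\{x_1=\frac12\}$. Chaining the Harnack inequality in (P2) gives
$u\le C_1a(w)$ on this side. The same is trivially true if $n=0$.

Let $u^w$ be the scaled copy of $u_{m-n}$ on $Q_w\cap F_m$. Both $u$ and $u^w$
vanish on the middle line, and both satisfy the Neumann condition on the holes
and on the horizontal sides of $Q_w$. By comparison,
\begin{equation}\label{ucomp}
0\le u\le C_1a(w)\,u^w\qquad\text{on }Q_w\cap F_m\cap\{x_1\le\tfrac12\}.
\end{equation}
Comparing normal derivatives on the middle line and using \eqref{Idef}, we get
$I(w)\le2C_1a(w)/R_{m-n}$. This proves (i).

Since $u_{m-n}(\frac12,0)=0$, the H\"older estimate in (P2) gives
$|u^w|\le C3^{-k\gamma_0}$ on $Q_{w0^k}\cap F_m$. By \eqref{ucomp} and oddness,
we can fix $k$ so large that
\begin{equation}\label{small}
|u|<a(w)\qquad\text{on }Q_{w0^k}\cap F_m .
\end{equation}
Let $v=\max\{-a(w),\min\{u,a(w)\}\}$ on $Q_w\cap F_m$, extended into the holes
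as an $H^1$ function. It equals $a(w)$ on the left side of $Q_w$ and $-a(w)$ on
the right side. The function $\zeta=(\psi-\psi^+_w)_+$ vanishes on both
horizontal sides, because $\psi^-_w\le\psi^+_w$. By \eqref{Jac} and \eqref{CR},
\[
\int_{Q_w\cap F_m\cap\{|u|<a(w)\}}|\nabla\zeta|^2=0 .
\]
The gradient of $\zeta$ also vanishes on the holes. In view of \eqref{small},
$\zeta$ is constant on $Q_{w0^k}$. It vanishes on the bottom side of this cell,
so $\psi\le\psi^+_w$ on $Q_{w0^k}$. This is (ii).
\end{proof}

\subsection{Exponential concentration}

If the current were uniformly distributed, each descendant of $Q_w$ after $N$
generations would carry $2^{-N}I(w)$. Weak monotonicity shows that the lowest
descendant carries less.

\begin{proposition}\label{propDef}
There is an integer $N\ge1$, independent of $m$ and $w$, such that
\[
I(w0^N)\le2^{-N-1}I(w)\qquad\text{whenever }|w|+N+1\le m .
\]
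\end{proposition}

\begin{proof}
Let $k$ be as in Proposition \ref{propComp}, and put $N=k+2j$, with $j$ to be
chosen. On $Q_{w0^k}$, the function $\psi-\psi^-_w$ is $*$-harmonic, vanishes on
the bottom side, and is at most $I(w)$. This cell has depth at least $2j+1$.
When it is scaled to the unit square, $Q_{w0^N}$ becomes the middle cell of
$\Omega_j$. On the top side of $Q_{w0^N}$ we have $\psi-\psi^-_w=I(w0^N)$.
Theorem \ref{thmWM} with $i=0$ therefore gives
\[
I(w0^N)\le C\theta^jI(w)=C2^k(4\theta)^j\,2^{-N}I(w).
\]
Since $4\theta<1$, we can fix $j$ with $C2^k(4\theta)^j\le\frac12$.
\end{proof}

With this $N$, define
\[
\kappa_1=\kc-\frac{\log(1+2^{-N-1})}{N\log3}<\kc .
\]

\begin{lemma}\label{lemConc}
There is $c>0$ with the following property. If $n=1+iN$ for an integer $i\ge0$,
and $m>n$, then some word $w$ of length $n$ begins with $0$ and satisfies
\[
a(w)\ge c\,3^{-n\kappa_1}.
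\]
\end{lemma}

\begin{proof}
Suppose that $|w|+N+1\le m$. By \eqref{Iadd} and Proposition \ref{propDef}, one
of the $2^N-1$ words $w'\ne0^N$ of length $N$ satisfies
\[
I(ww')\ge\frac{1-2^{-N-1}}{2^N-1}\,I(w)\ge(1+2^{-N-1})\,2^{-N}I(w).
\]
Start from the word $0$ and repeat this choice $i$ times. We obtain a word $w$
of length $n$ with $I(w)\ge(1+2^{-N-1})^i\,2^{-iN}/R_m$. By Proposition
\ref{propComp}(i) and (P1),
\[
a(w)\ge c\,(1+2^{-N-1})^i\,2^{-n}\frac{R_{m-n}}{R_m}
\ge c\,(1+2^{-N-1})^{n/N}(2\rho)^{-n}=c\,3^{-n\kappa_1}. \qedhere
\]
\end{proof}

\subsection{Failure of the conjectured estimate}

\begin{proof}[Proof of Theorem \ref{thmB}]
Recall that $Q_0=[\frac13,\frac23]\times[0,\frac13]$. Choose a Lipschitz
function $\chi:\mathbb R^2\to[0,1]$ that equals $1$ within distance $\frac15$ of
$Q_0$ and vanishes at distance at least $\frac14$ from $Q_0$. Let $f_m=\chi u_m$
on $F_m$, and let $f_m=0$ on the rest of $F_m^\infty$. By (P2), these functions
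are uniformly H\"older continuous. Extend them to $\mathbb R^2$, keeping a
uniform H\"older bound and $|f_m|\le1$. Along a subsequence of the sequence in
(P3), they converge locally uniformly to a continuous function $f$ with
$|f|\le1$.

Let $z\in K\cap Q_0$. The function $f_m$ is harmonic in
$F_m^\infty\cap B(z,\frac15)$, so optional stopping gives
\[
\big|\mathbb E^zf_m(W^m_{a_mt})-f_m(z)\big|
\le2\,\mathbb P^z\Big(\sup_{s\le t}|W^m_{a_ms}-z|\ge\tfrac15\Big).
\]
The event on the right is closed in path space. By weak convergence and
\eqref{exit},
\begin{equation}\label{almost}
|P_tf(z)-f(z)|\le C\exp\big(-c\,t^{-1/(\beta-1)}\big)
\qquad(z\in K\cap Q_0,\ t>0).
\end{equation}

Let $z_w$ and $z'_w$ be the bottom left and bottom right corners of $Q_w$. They
belong to $K$, and $u_m(z_w)=-u_m(z'_w)\ge a(w)$. Fix $n=1+iN$. There are
finitely many words of length $n$, so we may let $m\to\infty$ in Lemma
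\ref{lemConc}. This gives $z,z'\in K\cap Q_0$ with
\[
|z-z'|=3^{-n}\qquad\text{and}\qquad f(z)-f(z')\ge c\,3^{-n\kappa_1}.
\]

Suppose now that $(wBE)_\kappa$ holds for some $\kappa>\kappa_1$. Together with
\eqref{almost}, it gives
\[
c\,3^{-n\kappa_1}\le C\,3^{-n\kappa}t^{-\kappa/\beta}
+C\exp\big(-c\,t^{-1/(\beta-1)}\big)\qquad(t>0).
\]
Take $t=n^{-2(\beta-1)}$. The right side is then at most
$Cn^{2\kappa}3^{-n\kappa}+Ce^{-cn^2}$, which is $o(3^{-n\kappa_1})$ as
$i\to\infty$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCRST} P. Alonso-Ruiz, F. Baudoin, L. Chen, L. Rogers,
N. Shanmugalingam and A. Teplyaev, \emph{Besov class via heat semigroup on
Dirichlet spaces III: BV functions and sub-Gaussian heat kernel estimates},
Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No. 170.

\bibitem{AA} R. Anttila and R. Anttila, \emph{One-dimensional Dirichlet forms
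with prescribed H\"older regularity}, arXiv:2609.12186.

\bibitem{BBE} R. Balka, Z. Buczolich and M. Elekes, \emph{A new fractal
dimension: the topological Hausdorff dimension}, Adv. Math. \textbf{274} (2015),
881--927.

\bibitem{BB89} M. T. Barlow and R. F. Bass, \emph{The construction of Brownian
motion on the Sierpi\'nski carpet}, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{25} (1989), 225--257.

\bibitem{BB90} M. T. Barlow and R. F. Bass, \emph{On the resistance of the
Sierpi\'nski carpet}, Proc. Roy. Soc. London Ser. A \textbf{431} (1990),
345--360.

\bibitem{BB92} M. T. Barlow and R. F. Bass, \emph{Transition densities for
Brownian motion on the Sierpi\'nski carpet}, Probab. Theory Related Fields
\textbf{91} (1992), 307--330.

\bibitem{BB99} M. T. Barlow and R. F. Bass, \emph{Brownian motion and harmonic
analysis on Sierpi\'nski carpets}, Canad. J. Math. \textbf{51} (1999), 673--744.

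\bibitem{BBKT} M. T. Barlow, R. F. Bass, T. Kumagai and A. Teplyaev,
\emph{Uniqueness of Brownian motion on Sierpi\'nski carpets}, J. Eur. Math. Soc.
\textbf{12} (2010), 655--701.

\bibitem{BGK} M. T. Barlow, A. Grigor'yan and T. Kumagai, \emph{On the
equivalence of parabolic Harnack inequalities and heat kernel estimates},
J. Math. Soc. Japan \textbf{64} (2012), 1091--1146.

\bibitem{Bat} A. Batakis, \emph{Harmonic measure of some Cantor type sets}, Ann.
Acad. Sci. Fenn. Math. \textbf{21} (1996), 255--270.

\bibitem{BL} F. Baudoin and C. Lacaux, \emph{Fractional Gaussian fields on the
Sierpi\'nski gasket and related fractals}, J. Anal. Math. \textbf{146} (2022),
719--739.

\bibitem{Bou} J. Bourgain, \emph{On the Hausdorff dimension of harmonic measure
in higher dimension}, Invent. Math. \textbf{87} (1987), 477--483.

\bibitem{Car} L. Carleson, \emph{On the support of harmonic measure for sets of
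Cantor type}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 113--123.

\bibitem{Dav} E. B. Davies, \emph{Non-Gaussian aspects of heat kernel
behaviour}, J. London Math. Soc. (2) \textbf{55} (1997), 105--125.

\bibitem{GY} J. Gao and M. Yang, \emph{H\"older regularity of harmonic functions
on metric measure spaces}, arXiv preprint, 2024.

\bibitem{GYZ} J. Gao, Z. Yu and J. Zhang, \emph{Heat kernel-based $p$-energy
norms on metric measure spaces}, arXiv preprint, 2023.

\bibitem{GHL} A. Grigor'yan, J. Hu and K.-S. Lau, \emph{Heat kernels on metric
measure spaces and an application to semilinear elliptic equations}, Trans.
Amer. Math. Soc. \textbf{355} (2003), 2065--2095.

\bibitem{Mos} J. Moser, \emph{On Harnack's theorem for elliptic differential
equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{MS} M. Murugan and R. Shimizu, \emph{First-order Sobolev spaces,
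self-similar energies and energy measures on the Sierpi\'nski carpet},
arXiv:2308.06232.

\bibitem{Yang} M. Yang, \emph{On the uniqueness of $p$-energy on the
Sierpi\'nski carpet}, arXiv:2610.26720.

\bibitem{PI} \emph{Poincar\'e inequalities on generalized Sierpi\'nski carpets},
arXiv:2612.16067.

\bibitem{Conj} \emph{A theory for $p_c$-harmonic conjugates on the standard
Sierpi\'nski carpet}, arXiv:2612.29168.

\end{thebibliography}
\end{document}
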